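# Maximally stretched graphs for contracting Lipschitz maps between hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be complete hyperbolic structures on a surface of finite type, and suppose that the best Lipschitz constant $C$ from $X$ to $Y$ is less than one. We prove that the set of points where every optimal map is maximally stretched is a finite geodesic graph, and that no component of its complement is a disk. Optimal maps embed this graph in $Y$, multiplying lengths by $C$ and preserving angles. This proves the gramination conjecture of Guéritaud and Kassel, in a stronger form, for pairs of hyperbolic structures on a surface. We also obtain the analogue of Thurston's length formula: $C$ is the largest ratio of lengths of a weighted incompressible graph. As an application, we compute the best constant between symmetric pairs of pants with funnels.

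AMS Mathematics Subject Classification: 32G15; 30F60; 53C23.

Keywords: Teichmüller space, surface with boundary, Thurston's asymmetric metric, Lipschitz map, stretch locus, geodesic graph, gramination.

## 1. Introduction

In this paper, we extend Thurston's theory of best Lipschitz maps between hyperbolic surfaces to the case where the best constant is less than one.

Let $X$ and $Y$ be complete hyperbolic metrics on an oriented surface $S$ of finite type. Denote by $C=C(X,Y)$ the least Lipschitz constant of a map $X\to Y$ homotopic to the identity, and by $K=K(X,Y)$ the supremum of $\ell_Y(\gamma)/\ell_X(\gamma)$ over all closed geodesics $\gamma$ of $X$. For metrics of finite area, Thurston [Th] proved that $C=K$, and that the obstruction to a smaller constant is a geodesic lamination. Kassel [Ka] and Guéritaud and Kassel [GK] extended these results to infinite area, provided that $C\ge1$.

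We recall that on a surface with boundary all the closed geodesics can be shortened at once [Th, Pa, PT2]. Papadopoulos and Théret [PT1] point out that the logarithm of the length ratio is then no longer a metric. They study instead maps that preserve the boundary, for which the best constant is at least one, and this theory was completed by Alessandrini and Disarlo [AD] and by Pan and Wolf [PW]. If funnels are attached, or equivalently if the boundary is left free, the constant can be less than one. The condition $C<1$ says that the two holonomies define a proper action on anti-de Sitter space [GK, Theorem 1.8].

In this range both of Thurston's conclusions fail. Guéritaud and Kassel give examples where $K<C$ and where the *stretch locus*, the set of points at which all optimal maps are maximally stretched, is a trivalent graph [GK, §10]. They conjecture that for $0<C<1$ it is a *gramination*: the union of a finite set $F$ and of a lamination of the complement of $F$, with finitely many leaves ending on $F$ [GK, Conjecture 1.4]. To our knowledge, no description of the stretch locus of a general contracting pair of hyperbolic structures has been given; see also the discussion in the recent paper [BHNV].

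We obtain the following results, for all $X$ and $Y$ with $C<1$. The stretch locus is a finite graph with geodesic edges, some components of which may be simple closed geodesics. It has at most $2|\chi(S)|$ vertices, and no complementary component is a disk (Theorem 6.2). In particular it contains no spiralling leaf and no irrational lamination. Every optimal map embeds it in $Y$, multiplying lengths by $C$ and preserving angles (Theorem 6.3). Finally,
$$C=\max_{(G,m)}\frac{\ell_Y(G,m)}{\ell_X(G,m)},$$
where $(G,m)$ ranges over weighted incompressible graphs in $S$, and $C=K$ exactly when the stretch locus contains a closed geodesic (Theorem 6.4). The same results hold when $X$ has variable curvature bounded above by a constant less than $-C^2$. The conjecture of [GK] is stated for arbitrary target representations. We only treat holonomies of hyperbolic structures on $S$, and this hypothesis is used in an essential way in Lemma 3.2.

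The constant $C$ is easily seen to be detected by embedded graphs of unbounded complexity, and the main point is to get rid of their disk faces. We show that in an extremal graph such a face would be convex in $Y$, with angles no larger than in $X$, which the difference of curvature forbids. To reach every point of the stretch locus, we then apply this result to small perturbations of $X$. The convexity argument adapts the one of Tutte [Tu], which was extended to surfaces by Colin de Verdière [CdV]. The use of weights as dual variables follows Thurston's suggestion of a max flow–min cut principle, developed analytically for closed surfaces by Daskalopoulos and Uhlenbeck [DU].

## 2. Optimal Lipschitz maps and weighted graphs

In this section, we fix the setting and we show that $C$ is detected by embedded graphs. The surface $S$ is connected, $\chi(S)<0$, and $\Pi=\pi_1(S)$. The metric $Y$ is complete and hyperbolic, with funnels or cusps.

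Suppose that $X$ is hyperbolic and $C<1$. Comparing areas shows that $S$ is not closed. Furthermore, $X$ has no cusp. Indeed, a horocycle at depth $\tau$ in a cusp has length of order $e^{-\tau}$, so a Lipschitz map sends it to depth at least $\tau-O(1)$ in a cusp of $Y$, and this forces $C\ge1$. Thus $X$ satisfies the following hypothesis with $k=1$. We assume it in Sections 2 to 6.

**(H)** *The surface $S$ is not compact. The metric $X$ is a complete Riemannian metric of curvature at most $-k^2$, where $k>C(X,Y)$. There is a compact subsurface $W\subset X$ with convex boundary onto which $S$ deformation retracts.*

Using $Y$, we identify the universal cover of $S$ with $\mathbb H^2$. It carries two distances $d_X$ and $d_Y$. The preimage $\widetilde W$ of $W$ is $d_X$-convex. Maps homotopic to the identity are identified with their $\Pi$-equivariant lifts, and these move the points of $\widetilde W$ by a bounded $d_Y$-distance.

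Such a map is *optimal* if it is $C$-Lipschitz. Optimal maps exist by the Arzelà–Ascoli theorem. The *stretch locus* $E\subset X$ is the set of points $p$ such that every optimal map has Lipschitz constant $C$ on every neighborhood of $p$. The nearest-point projection onto $\widetilde W$ is $1$-Lipschitz, and it is locally strictly contracting outside $\widetilde W$. Hence $E\subset W$. Replacing $W$ by its $1$-neighborhood, we assume that $E$ lies in the interior of $W$.

We set
$$K_\infty=\limsup\frac{d_Y(x,y)}{d_X(x,y)}\qquad(x,y\in\widetilde W,\ d_X(x,y)\to\infty).$$
Clearly $0<K\le K_\infty\le C$.

A *weighted graph* $(G,m)$ is a finite graph $G\subset S$ with a weight $m_e>0$ on each edge. Its length $\ell_X(G,m)$ is the infimum of $\sum m_e\ell_u(e)$ over the maps $u:G\to X$ homotopic to the inclusion, where $\ell_u(e)$ is the length of $u(e)$. We define $\ell_Y(G,m)$ in the same way, so that $\ell_Y(G,m)\le C\,\ell_X(G,m)$. We say that $G$ is *incompressible* if its preimage $\widetilde G\subset\mathbb H^2$ contains no cycle.

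**Lemma 2.1.** *Let $G\subset S$ be a finite graph whose vertices have valence at least two.*

1. *If $G$ is incompressible, then no component of $S\setminus G$ is a disk, and $-\chi(G)\le|\chi(S)|$. Hence $G$ has at most $2|\chi(S)|$ vertices of valence at least three, joined by at most $3|\chi(S)|$ edges.*
2. *Otherwise, some cycle of $\widetilde G$ bounds a closed disk whose interior misses $\widetilde G$.*

*Proof.* A disk component would lift to a bounded component of $\mathbb H^2\setminus\widetilde G$, whose frontier contains a cycle. So in case 1 all the components have nonpositive Euler characteristic, and $\chi(S)\le\chi(G)$. In case 2, choose a cycle enclosing as few edges as possible. An edge in its interior could be prolonged in both directions, and would give a cycle enclosing fewer edges. ∎

Let $G$ be a finite graph and let $u:G\to X$ be geodesic on each edge. We denote by $\lambda(G,u)$ the infimum of the numbers $t$ for which there is a map $v:G\to Y$, homotopic to $u$, with $\ell_v(e)\le t\,\ell_u(e)$ for every edge $e$. Then $\lambda(G,u)\le C$, and for all weights $m_e\ge0$,
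$$\inf_v\sum m_e\ell_v(e)\le\lambda(G,u)\sum m_e\ell_u(e).\tag{1}$$
We call the pair $(G,u)$ *admissible* if $G$ is connected and $u$ is homotopic to an embedding.

**Lemma 2.2.** *The constant $C$ is the supremum of $\lambda(G,u)$ over the admissible pairs.*

*Proof.* Let $t$ be larger than this supremum. Choose a dense sequence $(x_i)$ in $\widetilde W$ and enumerate the elements $\gamma_j$ of $\Pi$. The $d_X$-geodesic segments $[x_i,\gamma_jx_{i'}]$ with $i,i',j\le n$ project onto a finite graph embedded in $X$, once their crossing points are declared to be vertices. Applying the definition of $\lambda$ to its components, we get an equivariant map $v_n$ on its preimage with
$$d_Y\big(v_n(x_i),\gamma_jv_n(x_{i'})\big)\le t\,d_X(x_i,\gamma_jx_{i'})\qquad(i,i',j\le n).$$
Since $\Pi$ is nonelementary, each sequence $(v_n(x_i))_n$ is bounded. A diagonal limit extends to an equivariant $t$-Lipschitz map on $\widetilde W$. Composing with the projection onto $\widetilde W$ gives $C\le t$. ∎

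## 3. Balanced graphs and convex polygons

Let $\mathcal G$ be a locally finite graph whose edges are segments or half-lines. Let $v:\mathcal G\to\mathbb H^2$ send each edge homeomorphically onto a geodesic segment or ray, with lengths bounded below by a positive constant. We say that $v$ is *balanced* if, at each vertex, the zero vector is in the convex hull of the unit tangent vectors of the images of the edges.

Let $H$ be an open half-plane. A path in $\mathcal G$ *escapes into* $H$ if its image lies in $H$, except perhaps for its origin, and the distance from this image to $\partial H$ tends to infinity.

**Lemma 3.1.** *Let $v$ be balanced and let $x$ be a vertex.*

1. *If $v(x)\in H$, some path from $x$ escapes into $H$.*
2. *If $v(x)\in\partial H$, either some path from $x$ escapes into $H$, or two edges at $x$ are sent along $\partial H$ in opposite directions.*

*Proof.* Let $\varphi$ be the hyperbolic sine of the signed distance to $\partial H$, positive on $H$. Along a geodesic we have $\varphi(\tau)=\varphi(0)\cosh\tau+\varphi'(0)\sinh\tau$. At each vertex some edge has $\varphi'(0)\ge0$. Following such edges proves the first statement.

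In the second case, if some edge has $\varphi'(0)>0$ we start with this edge. Otherwise all the unit vectors lie in a closed half-plane of the tangent space. Since their convex hull contains zero, both directions of its boundary occur. ∎

**Lemma 3.2.** *Suppose that $\mathcal G$ is embedded in $\mathbb H^2$, and that $v$ is balanced and moves points by a bounded distance. Let $P$ be a closed topological disk whose interior misses $\mathcal G$, and let $x_1,\dots,x_n$ be vertices lying in this cyclic order on $\partial P$. Then the closed geodesic polygon $v(x_1)\cdots v(x_n)$ either runs once around a convex polygon with nonempty interior, or runs once back and forth along a segment.*

*Proof.* Let $H^+$ and $H^-$ be the open half-planes bounded by a line $L$. Suppose that four of the vertices $a,b,c,d$, in cyclic order, satisfy $v(a),v(c)\in H^+$ and $v(b),v(d)\in H^-$. Choose paths from $a$ and $c$ escaping into $H^+$, and paths from $b$ and $d$ escaping into $H^-$. The first two are disjoint from the last two, since their images are.

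Let $U^\pm$ be the set of points of $H^\pm$ at distance greater than $r$ from $L$. For large $r$, these connected sets miss $P$. The paths from $a$ and $c$ enter $U^+$ and avoid $U^-$, and the paths from $b$ and $d$ enter $U^-$ and avoid $U^+$. We get disjoint arcs from $a$ to $c$ and from $b$ to $d$ outside the interior of $P$. This contradicts the Jordan curve theorem.

Therefore, in the Klein model, a generic linear function has only one local maximum on the polygon. The Euclidean total curvature of the polygon is then $2\pi$, and the conclusion is the equality case of Fenchel's theorem [Mi]. ∎

We shall use two classical comparison results, both of which can be found in [AKP]. By Reshetnyak's theorem [Re], for every closed geodesic polygon in a CAT$(-1)$ space there is a convex polygon $D\subset\mathbb H^2$ with the same side lengths, and a $1$-Lipschitz map from $D$ to the space taking $\partial D$ onto the given polygon by arc length. By Cauchy's arm lemma, if one increases the angles of a convex polygonal arc in $\mathbb H^2$, keeping its side lengths and keeping its angles at most $\pi$, then the distance between its endpoints strictly increases.

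From now on, the angle between two segments with a common endpoint is taken in $[0,\pi]$ unless an orientation is specified.

**Lemma 3.3.** *Let $Q\subset\mathbb H^2$ be a convex polygon with nonempty interior and angles $\bar\omega_i$. A complete simply connected surface of curvature at most $-k^2<-1$ contains no closed geodesic polygon with the same side lengths as $Q$ and with angles $\omega_i\ge\bar\omega_i$.*

*Proof.* Suppose that there is one. We may erase the vertices at which $\bar\omega_i=\pi$. Let $D$ be given by Reshetnyak's theorem, with angles $\omega_i'$. Since the map from $D$ is $1$-Lipschitz, $\omega_i'\ge\omega_i$.

If $\omega_i<\pi$, this inequality is strict. Indeed, two sides meeting at an angle in $(0,\pi)$ have their other endpoints strictly farther apart in curvature at most $-k^2$ than in $\mathbb H^2$. Thus $\omega_i'>\bar\omega_i$ for every $i$. Remove one side from $Q$ and the corresponding side from $D$. The arm lemma says that this side is longer in $D$ than in $Q$, a contradiction. ∎

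## 4. Extremal weighted graphs

In this section, we show that graphs of bounded complexity suffice to compute $C$.

**Proposition 4.1.** *Suppose that $K_\infty<C$. Then there is a connected incompressible weighted graph $(G,m)$, with vertices of valence at least three, such that*
$$\ell_Y(G,m)=C\,\ell_X(G,m).$$
*The length $\ell_X(G,m)$ is attained by a map $u:G\to W$ whose edges have positive length.*

*Proof.* Let $\Lambda_b$ be the supremum of $\lambda$ over the admissible pairs whose first Betti number is at most $b$. Choose $t$ with $K_\infty<t<C$, larger than all those among $\Lambda_0,\dots,\Lambda_{1+|\chi(S)|}$ that are less than $C$. By Lemma 2.2 there is a least $b$ with $\Lambda_b>t$. We write $\Lambda=\Lambda_b$.

If $u_*\pi_1(G)$ is trivial, then $\lambda(G,u)=0$. If it is infinite cyclic, we project onto the axis of a generator $\gamma$ in $X$, and we map this axis at constant speed onto a loop of $Y$ of length close to $\ell_Y(\gamma)$. This gives $\lambda(G,u)\le K$. In particular $b\ge2$.

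We shall use several times the following remark. If $G$ is connected with Betti number $b$ and has no vertex of valence one, every proper connected subgraph has smaller Betti number. So, for $(G,u)$ admissible, such a subgraph has $\lambda\le t$.

*Step 1: the supremum $\Lambda$ is attained.* Take a maximizing sequence $(G_n,u_n)$. The following operations do not decrease $\lambda$: deleting an edge with a free end, erasing a vertex of valence two and straightening, and projecting the vertices to $W$. So we may assume that $u_n(G_n)\subset W$ and that all valences are at least three. After passing to a subsequence, $G_n=G$ is a fixed abstract graph, and the length of each edge either converges or tends to infinity. Let $G'$ consist of the vertices and of the edges of bounded length. We may assume that $u_n|_{G'}$ converges to a map $u$.

Let $t'>\max(\lambda(G',u),K_\infty)$. Choose $v:G'\to Y$ with $\ell_v(e)\le t'\ell_u(e)$ for each edge, together with a homotopy from $u$ to $v$. For large $n$, we extend $v$ by geodesics to a map of $G$ homotopic to $u_n$. The vertices have moved along paths of bounded length. By the definition of $K_\infty$, each edge $e$ outside $G'$ therefore gets length at most $t'\ell_{u_n}(e)$ for large $n$. On $G'$, the edges with $\ell_u(e)=0$ have $\ell_v(e)=0$, and the others satisfy $\ell_v(e)\le(t'+o(1))\ell_{u_n}(e)$. Hence
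$$\Lambda\le\max(\lambda(G',u),K_\infty).$$
By the remark above, $G'=G$. So $(G,u)$ is admissible and $\lambda(G,u)=\Lambda$.

No loop of $G$ has length zero, because it could be deleted without changing $\lambda$. We contract the other edges of length zero one at a time. This changes neither admissibility, nor $b$, nor $\lambda$. Thus all the edges now have positive length.

*Step 2: the weights.* The group $u_*\pi_1(G)$ is not cyclic, so it is nonelementary. Hence some $v:G\to Y$ with geodesic edges minimizes $\max_e\ell_v(e)/\ell_u(e)$, and the minimum is $\Lambda$. By the Lagrange multiplier rule, there are weights $m_e\ge0$, not all zero and supported on the edges with $\ell_v(e)=\Lambda\ell_u(e)$, such that at each vertex
$$\sum m_e\bar\xi_e=0.\tag{2}$$
Here the sum is over the half-edges at the vertex, and $\bar\xi_e$ denotes their unit tangent vectors in $Y$.

The length of an edge is a convex function of the positions of the lifted vertices in $\mathbb H^2$. So (2) implies that $v$ minimizes $\sum m_e\ell_v(e)$ on each component of the support of $m$. By (1), such a component has $\lambda\ge\Lambda$, and it is therefore all of $G$. Thus all the weights are positive, $\ell_v=\Lambda\ell_u$ on all the edges, and $v$ is balanced.

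The same argument applies to any nonzero nonnegative solution of (2). Consequently, *no real solution $m'$ of (2) takes both signs*. Otherwise some combination $m+sm'$ would be nonnegative and nonzero, and would vanish on an edge.

Finally, $u$ minimizes $\sum m_e\ell_u(e)$, since by (1) a shorter map would have $\lambda>\Lambda$.

*Step 3: the angles.* Fix an embedding of $G$ in $S$ homotopic to $u$. Let $e_1,e_2$ be two half-edges that are consecutive around a vertex $x$, with weights $m_1,m_2$. Let $\xi_1,\xi_2$ be their unit vectors for $u$, making an angle $\omega$, and let $\bar\xi_1,\bar\xi_2$ be those for $v$, making an angle $\bar\omega$. We claim that
$$\bar\omega\le\omega.\tag{3}$$

Detach $e_1$ and $e_2$ from $x$, attach them to a new vertex $x^+$, and join $x^+$ to $x$ by a new edge of weight
$$m_3=|m_1\bar\xi_1+m_2\bar\xi_2|.$$
The new graph $G^+$ embeds in $S$ and has Betti number $b$. Extend $v$ to $G^+$ by making the new edge constant. If the images of $x$ and $x^+$ move with velocities $w$ and $w^+$, then by (2) the first variation of the weighted length is
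$$m_3|w^+-w|-\langle m_1\bar\xi_1+m_2\bar\xi_2,\;w^+-w\rangle\ge0.$$
The other vertices contribute zero. By convexity, the least weighted length in $Y$ is the same for $G^+$ as for $G$.

Suppose that $\bar\omega>\omega$. Then $m_3<|m_1\xi_1+m_2\xi_2|$. In $X$, place $x^+$ at a small distance $s$ from $u(x)$ in the direction of $m_1\xi_1+m_2\xi_2$. The weighted length changes by
$$s\,\big(m_3-|m_1\xi_1+m_2\xi_2|\big)+O(s^2)<0.$$
By (1), we get an admissible pair with Betti number $b$ and $\lambda>\Lambda$. This contradiction proves (3).

*Step 4: the graph is incompressible.* Suppose not, and let $P$ be a disk given by Lemma 2.1. We lift $u$ and $v$ to $\widetilde G$ and apply Lemma 3.2 to $v(\partial P)$.

Multiplying the metric $X$ by $\Lambda^2$ makes the side lengths of $u(\partial P)$ equal to those of $v(\partial P)$, and makes the curvature at most $-(k/\Lambda)^2<-1$. By (3) and Lemma 3.3, $v(\partial P)$ does not bound a convex polygon with nonempty interior.

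So $\partial P$ is the union of two paths that $v$ maps homeomorphically onto the same segment. For an edge $e$ of $G$, let $m_e'$ be the number of lifts of $e$ in the first path minus the number in the second. Then $m'$ solves (2), and $\sum m'_e\ell_v(e)=0$. By Step 2, $m'=0$.

Thus each edge of $\partial P$ has another $\Pi$-translate in $\partial P$, which means that it is shared with another translate of $P$. Turning around a vertex of $P$, we then meet only translates of $P$. The union of these translates is open and closed, so $S$ is compact. This contradicts (H).

Hence $G$ is incompressible, and $b\le1+|\chi(S)|$ by Lemma 2.1. By the choice of $t$, we have $\Lambda=C$. Step 2 gives $\ell_Y(G,m)=C\,\ell_X(G,m)$. ∎

## 5. Maximally stretched geodesics and nets

In this section and the next, we rescale $X$ so that $C=1<k$. Let $f$ be an optimal map. A geodesic segment, ray or line in $\widetilde W$ is *taut* if $f$ is an isometry on it. We use the same word for its projection to $X$.

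**Lemma 5.1.** *The taut lines project onto finitely many closed geodesics. Each taut ray $r$ is asymptotic to a taut line $A$, and $f(r)\subset f(A)$.*

*Proof.* The action of $\Pi$ is cocompact on $\widetilde W$ and proper on $\mathbb H^2$. So there is a constant $R$ such that, for $x,y\in\widetilde W$,
$$d_Y(f(x),f(y))\le1\implies d_X(x,y)\le R.\tag{4}$$

Let $\sigma$ and $A$ be taut lines, with $\sigma$ parametrized by arc length. Let $\varphi(\tau)$ be the hyperbolic sine of the signed distance from $f(\sigma(\tau))$ to $f(A)$, and let $\psi(\tau)=\sinh\big(k\,d_X(\sigma(\tau),A)\big)$. Then
$$\varphi''=\varphi,\qquad\psi''\ge k^2\psi,$$
the second relation being the usual comparison inequality, in the sense of distributions.

Let $a$ be the larger of $d_X(\sigma(0),A)$ and $d_X(\sigma(1),A)$, and suppose that $a$ is small and positive. Since $f$ is $1$-Lipschitz, $|\varphi(\tau)|\le c_1ae^{|\tau|}$ for a universal constant $c_1$. Put $T=-\log(c_1a)$. By (4), $\psi\le\sinh(kR)$ on $[-T,T]$, and therefore
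$$\psi(\tau)\le\sinh(kR)\,\frac{\cosh k\tau}{\cosh kT}\qquad(|\tau|\le T).$$
Taking $\tau=0$ and $\tau=1$ gives $a\le c_2a^k$, with $c_2$ independent of the lines. Since $k>1$, the number $a$ is bounded away from zero.

The unit vectors tangent to taut lines project to a compact flow-invariant subset of the unit tangent bundle of $X$. We have just shown that each orbit is open in this subset. So it consists of finitely many periodic orbits.

The limit set of a taut ray $r$ is a connected invariant part of this subset. Hence $r$ is asymptotic to a taut line $A$. Define $\varphi$ and $\psi$ as above with $r$ in place of $\sigma$. As $\psi$ is bounded, $\psi(\tau)\le\psi(0)e^{-k\tau}$. Thus $\varphi=O(e^{-k\tau})$, and the equation $\varphi''=\varphi$ forces $\varphi=0$. ∎

A closed taut geodesic has the same length in $X$ and in $Y$. It is therefore taut for every optimal map.

Let $e$ be a rectifiable path in $W$, and let $B\subset W$ be compact. We write $|e|$ for the $X$-length of $e$, and $|e|_B$ for the length of its part in $B$. The *slack* of $e$ is
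$$s(e)=|e|-d_Y(f(x),f(y))\ge0,$$
where $x$ and $y$ are the endpoints of a lift. By the triangle inequality, the slacks of non-overlapping subpaths add up to at most $s(e)$. A limit of paths of bounded length whose slacks tend to zero is a taut segment or a point.

**Lemma 5.2.** *If there are paths $e_n$ with $|e_n|_B\to\infty$ and $s(e_n)/|e_n|_B\to0$, then a closed taut geodesic meets $B$.*

*Proof.* Fix $r>0$. Take a maximal family of non-overlapping subpaths of $e_n$ of length $2r$ with midpoints in $B$. It has at least $(|e_n|_B-2r)/4r$ members, so the least of their slacks tends to zero. In the limit we get a taut segment of length $2r$ centered in $B$. We let $r\to\infty$ and apply Lemma 5.1. ∎

A *net* for $f$ is a finite graph, whose edges are segments or half-lines, with a map $u$ to $W$ satisfying two conditions: each edge is sent to a nonconstant taut geodesic segment or ray, and the lift of $f\circ u$ is balanced. We do not assume that $u$ is injective. A closed taut geodesic is a net. If two edges at a vertex are sent by $f$ in opposite directions, their union is taut, and hence geodesic.

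We need one more convention. Suppose that two embedded lines in $\mathbb H^2$ are invariant under the same element $\gamma\neq1$ of $\Pi$, and orient both by $\gamma$. They project to core curves of the annulus $\mathbb H^2/\langle\gamma\rangle$. We say that two of their sides *correspond* if they contain the same end of this annulus. The left sides correspond, and so do the right sides.

**Lemma 5.3.** *The image of a net in $X$ is a finite incompressible graph, and it is itself a net.*

*Proof.* We first show that each infinite edge lies in a closed taut geodesic. Let $r$ be a lift of such an edge, with origin $x$. Let $A$ be given by Lemma 5.1, and put $L=f(A)$, so that $f(r)\subset L$. Suppose that $r\not\subset A$. The complete geodesic containing $r$ is then disjoint from $A$. Let $H$ be the side of $L$ that corresponds to the side of $A$ *not* containing $r$.

No path of the lifted net starting at $x$ can escape into $H$. Indeed, such a path would never meet $A$, since $f(A)=L$. But $f$ moves points by a bounded distance, so the path would end up on the other side of $A$.

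By Lemma 3.1, there is an edge at $x$ that prolongs $r$ backwards as a taut geodesic, with image in $L$. The same reasoning applies at its other end, and so on. We obtain a taut line that is asymptotic to $A$ and distinct from it. This is impossible, since both lines cover closed geodesics.

The image $N$ of the net is therefore a finite union of compact geodesic segments. It is a finite embedded graph, and it is balanced at each of its points.

Suppose that $N$ is not incompressible, and let $P$ be given by Lemma 2.1. Since $f$ is $1$-Lipschitz and is isometric on the edges, it does not increase the angles of $\partial P$. By Lemmas 3.2 and 3.3, $f(\partial P)$ runs back and forth along a segment. Then $\partial P$ is the union of two taut segments with the same endpoints. These two segments coincide, which is absurd. ∎

## 6. The stretch locus

We call a net *common* if it is a net for every optimal map. A common net is contained in $E$. The following proposition gives the converse.

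**Proposition 6.1.** *Every closed ball $B\subset\operatorname{int}W$ centered at a point $p\in E$ meets a common net.*

*Proof.* We may assume that no closed taut geodesic meets $B$. Choose a smooth function $\eta$ supported in $B$, with $0\le\eta\le1$ and $\eta(p)>0$. Consider the metrics
$$X_\varepsilon=(1-\varepsilon\eta)^2X,$$
and put $C_\varepsilon=C(X_\varepsilon,Y)\le(1-\varepsilon)^{-1}$. For small $\varepsilon$, the metric $X_\varepsilon$ satisfies (H) with the same $W$. We have $C_\varepsilon>1$: otherwise an optimal map for $X_\varepsilon$ would be optimal for $X$ and strictly contracting near $p$. The $X_\varepsilon$-length of a path $e$ is at least $|e|-\varepsilon|e|_B$.

Suppose that $K_\infty(X_\varepsilon,Y)>1$, and fix an optimal map $f$ for $X$. Then there is a long $X_\varepsilon$-geodesic $e$ in $\widetilde W$ whose endpoints are sent by $f$ to points at distance at least its $X_\varepsilon$-length plus one. This gives $s(e)+1\le\varepsilon|e|_B$. By Lemma 5.2, it cannot happen for arbitrarily small $\varepsilon$.

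So Proposition 4.1 applies to $X_\varepsilon$ for small $\varepsilon$. It gives a weighted graph $(G,m)$ with at most $n=3|\chi(S)|$ edges, and a minimizing map $u_\varepsilon:G\to W$, such that $\ell_{X_\varepsilon}(G,m)<\ell_Y(G,m)$. We identify the edges with their images under $u_\varepsilon$. Let $e_0$ maximize $m_e|e|_B$, and normalize the weights so that $m_{e_0}=1$.

For any optimal map $f$ for $X$, let $\ell_f=\sum m_e(|e|-s(e))$ be the weighted length of the straightening of $f\circ u_\varepsilon$. Then
$$\sum m_es(e)+\big(\ell_f-\ell_Y(G,m)\big)=\sum m_e|e|-\ell_Y(G,m)<n\varepsilon\,|e_0|_B,\tag{5}$$
and all the terms on the left are nonnegative. In particular $e_0$ meets $B$, and $s(e_0)\le n\varepsilon|e_0|_B$. By Lemma 5.2, $|e_0|_B$ stays bounded as $\varepsilon\to0$. Hence the right-hand side of (5) tends to zero.

We pass to a sequence $\varepsilon\to0$, independent of $f$, along which $G$ and $e_0$ are fixed as abstract objects. We also arrange that the vertices and the initial directions of the edges converge, and that the lengths, the weights and the ratios of weights converge in $[0,\infty]$. Call an edge *heavy* if its limiting weight is not zero, and *short* if its limiting length is zero. Let $G_0$ be the component containing $e_0$ of the union of the heavy edges. By (5), the slack of each edge of $G_0$ tends to zero.

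Not all the edges of $G_0$ are short. Otherwise, let $\delta>0$ be their total length. Moving all the vertices of $G_0$ to one of them would save at least $c\delta$ in weighted length, with $c>0$ fixed. It would cost only $o(\delta)$ on the adjacent edges, which are not heavy. This contradicts the minimality of $u_\varepsilon$.

We now form the limit $N$ of $G_0$. The short edges are contracted, and each edge whose length tends to infinity is replaced by two half-lines. All the edges of $N$ are taut for every $f$, and each vertex has at least one edge. A point of $e_0\cap B$ stays at bounded distance along $e_0$ from one of its ends, since otherwise a taut line would meet the preimage of $B$. Hence $N$ meets $B$.

It remains to show that $N$ is balanced. A vertex of $N$ comes from a connected subgraph $Z$ of $G_0$, formed of short edges or reduced to a vertex. Let $\mu$ be the largest weight of the half-edges of $G_0$ at $Z$ that are not short. It is bounded away from zero. Put
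$$w=\sum\lim(m_e/\mu)\,\bar\xi_e,$$
where the sum is over these half-edges and $\bar\xi_e$ is the unit vector of the $f$-image of the limiting edge. Since the slacks tend to zero, $\bar\xi_e$ is also the limit of the directions of the straightened edges.

Suppose that $w\ne0$. Apply to the $f$-images of the vertices of a lift of $Z$ a translation of small length $\delta$ in the direction $w$, and extend equivariantly. The edges of $Z$ keep their lengths, and the edges outside $G_0$ contribute $o(1)$. So $\ell_f$ changes by
$$\mu\big(-\delta|w|+O(\delta^2)+o(1)\big).$$
For fixed small $\delta$, this contradicts the fact that $\ell_f-\ell_Y(G,m)\to0$. Thus $w=0$, and $N$ is a common net. ∎

We can now state the main results. They are invariant under rescaling, and they apply in particular to any two complete hyperbolic metrics on $S$ with $C<1$.

**Theorem 6.2.** *The stretch locus $E$ is a nonempty finite incompressible graph with geodesic edges. Each component is either a simple closed geodesic or a graph whose vertices have valence at least three. There are at most $2|\chi(S)|$ such vertices, and no component of $S\setminus E$ is a disk. Every optimal map multiplies arc length along $E$ by $C$.*

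*Proof.* We first check that $E\ne\emptyset$. If $K_\infty=1$, then Lemma 5.2 with $B=W$ gives a closed taut geodesic. If $K_\infty<1$, the equality in Proposition 4.1 forces every edge of $u(G)$ to be taut for every optimal map. By Proposition 6.1, common nets therefore exist.

By Lemma 5.3, a finite union of common nets is an embedded incompressible common net. Such a net has no vertex of valence one, and it is geodesic at its points of valence two. By Lemmas 2.1 and 5.1, its Euler characteristic and its number of components are bounded. Choose one, $N$, with $-\chi(N)$ maximal and, subject to this, with the largest number of components.

Let $N'\supset N$ be another one. The number $-2\chi$ is the sum over the vertices of the valence minus two. So, by maximality, $N'$ is obtained from $N$ by adding disjoint circles, and then $N'=N$. Thus $N$ contains all the common nets. Since $N$ is closed, Proposition 6.1 gives $E=N$. The remaining assertions follow from Lemma 2.1. ∎

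**Theorem 6.3.** *There is a graph $E'\subset Y$ with geodesic edges such that every optimal map restricts to a homeomorphism from $E$ onto $E'$. This homeomorphism preserves the angles and the cyclic order of the edges at each vertex.*

*Proof.* Let $f$ be optimal and let $T$ be a component of $\widetilde E$. It is a properly embedded tree without free ends. Each component of $\mathbb H^2\setminus T$ is bounded by a line $\beta\subset T$, which is invariant under a nontrivial element of $\Pi$. We call this component the *outer side* of $\beta$.

Every finite subpath of $\beta$ lies in the boundary of a disk whose interior is on the outer side. By Lemma 3.2, applied to $T$, and by periodicity, $f$ maps $\beta$ homeomorphically onto a geodesic line or onto the boundary of a convex domain. Let $D_\beta$ be the closed side of $f(\beta)$ that corresponds to the outer side of $\beta$.

We claim that $D_\beta$ is convex. This is clear if $f(\beta)$ is a geodesic. Otherwise, take a corner $f(x)$ of $f(\beta)$ and a supporting line at this corner that contains the image of no edge at $x$. By Lemma 3.1, a path of $T$ from $x$ escapes into the half-plane that misses $f(\beta)$. This path does not meet $\beta$ again, and it is not on the outer side. So the nonconvex side of $f(\beta)$ does not correspond to the outer side of $\beta$, which proves the claim.

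Consider two consecutive edges at a vertex of $T$, with counterclockwise angle $\omega$. The counterclockwise angle $\bar\omega$ between their images is an interior angle of some $D_\beta$. Hence $0<\bar\omega\le\pi$, and $\bar\omega\le\omega$ because $f$ is $1$-Lipschitz. Around the vertex, the angles $\omega$ add up to $2\pi$ and the angles $\bar\omega$ add up to a positive multiple of $2\pi$. So $\bar\omega=\omega$.

Gluing the domains $D_\beta$ to $T$ now gives a hyperbolic surface with a local isometry to $\mathbb H^2$. This surface is complete, because $T$ is compact modulo its stabilizer. The local isometry is therefore an isometry. Thus $f$ is injective on $T$, and $f(T)$ misses the interior of each $D_\beta$.

Let $T'$ be another component of $\widetilde E$. It lies on the outer side of some $\beta\subset T$, so no path of $T'$ escapes into a half-plane disjoint from $D_\beta$. By Lemma 3.1, $f(T')\subset D_\beta$. Suppose that $f(T')$ meets $\partial D_\beta$, and let $L$ be a supporting line at such a point. Repeated use of Lemma 3.1 gives a taut line $A\subset T'$ with $f(A)=L$. Then $L\subset D_\beta$, so $L=f(\beta)$ and $\beta$ is taut. By (4), the geodesics $A$ and $\beta$ are at bounded distance from each other, and so they coincide. This contradicts $T\neq T'$. Hence $f$ is injective on $\widetilde E$, and it embeds $E$ in $Y$.

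Finally, let $g$ be another optimal map. By convexity of the distance, the map sending $x$ to the midpoint of $f(x)$ and $g(x)$ is optimal, so it is isometric on each edge. The equality case of convexity in $\mathbb H^2$ shows that the images of a lifted edge under $f$ and $g$ lie on one line. At a vertex of valence at least three, two of these lines are distinct, so $f=g$ at this vertex. A closed geodesic component is sent by both maps onto the corresponding geodesic of $Y$. Thus $f(E)=g(E)$. ∎

**Theorem 6.4.** *We have*
$$C=\max_{(G,m)}\frac{\ell_Y(G,m)}{\ell_X(G,m)},$$
*where $(G,m)$ ranges over the connected incompressible weighted graphs in $S$ that are not trees. Furthermore, $C=K$ if and only if $E$ contains a closed geodesic, and in that case the supremum defining $K$ is attained.*

*Proof.* Each ratio is at most $C$. If $K_\infty<C$, equality is attained by Proposition 4.1. If $K_\infty=C$, Lemma 5.2 gives a closed taut geodesic. Its image is a subgraph of $E$, hence incompressible, and with unit weights it attains equality.

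If $K=C$, then $K_\infty=C$, and the geodesic just found lies in $E$ and realizes $K$. Conversely, by Theorems 6.2 and 6.3, a closed geodesic in $E$ is sent to a closed geodesic of $Y$ whose length is $C$ times its own. ∎

**Remark 6.5.** For hyperbolic $X$ and $Y$, some optimal map has local Lipschitz constant less than $C$ at every point outside $E$ [GK, Theorem 1.3]. So the graph of Theorem 6.2 is exactly the set of maximal stretching of a single map.

## 7. Symmetric pairs of pants

We now apply these results to the surfaces studied in [PT1]. Take a right-angled hexagon with three non-consecutive edges of length $2l$, and double it along the other three. Attach funnels to the three boundary geodesics, which have length $4l$, and call the resulting surface $P_l$.

Let $\Theta$ be the graph formed by the three geodesic segments joining the centers of the two hexagons through the midpoints of the seams. Its angles are $2\pi/3$. By the formula for a quadrilateral with three right angles, its edges have length
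$$a(l)=2\operatorname{argcosh}\Big(\frac{2}{\sqrt3}\cosh l\Big).$$

**Theorem 7.1.** *For $l'<l$, the stretch locus from $P_l$ to $P_{l'}$ is $\Theta$, and*
$$K(P_l,P_{l'})<C(P_l,P_{l'})=\frac{a(l')}{a(l)}.$$

*Proof.* If $C\ge1$, then by [GK, Theorem 1.3] a compact geodesic lamination is stretched by the factor $C$. In a pair of pants such a lamination contains a boundary geodesic, whose length ratio is $l'/l<1$. Hence $C<1$.

With unit weights, $\Theta$ satisfies (2) in both surfaces, so it minimizes length in both. Thus $C\ge a(l')/a(l)$. Since $a(l)>2l$ and $\frac{da}{dl}<2$, the function $a(l)/l$ is decreasing, and so $C>l'/l$. Therefore $E$ contains no boundary geodesic, that is, no simple closed geodesic.

By Theorem 6.2 and Lemma 2.1, $E$ is connected and $\chi(E)=-1$. It is invariant under the rotation of order three, which is an isometry of both surfaces. It has at most two vertices, so they are fixed by the rotation and their valences are divisible by three. Hence the vertices are the two centers, and they are joined by three edges that the rotation permutes.

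In the quotient by the rotation, these edges give a simple arc joining the two cone points of a disk. Such an arc is unique up to isotopy, so $E=\Theta$. The same reasoning applies to $E'$, and gives $C=a(l')/a(l)$. Since $\Theta$ contains no closed geodesic, Theorem 6.4 gives $K<C$. ∎

For $l'>l$, the maps between hexagons constructed in [PT1] give $C(P_l,P_{l'})=l'/l$. Thus $\log C$ is additive along the line $l\mapsto P_l$ in both directions. The maximally stretched object is a union of closed geodesics in one direction and a trivalent graph in the other.

In Thurston's setting, any two points of Teichmüller space are joined by a path along which $\log C$ is additive. The example above suggests the following.

**Question 7.2.** Let $X$ and $Y$ be hyperbolic structures with $C(X,Y)<1$. Is there a path from $X$ to $Y$ along which $\log C$ is additive, and along which the stretch locus from $X$ to $Y$ shrinks with constant angles?

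## References

[AD] D. Alessandrini and V. Disarlo, *Generalized stretch lines for surfaces with boundary*, Int. Math. Res. Not. (2022).

[AKP] S. Alexander, V. Kapovitch and A. Petrunin, *Alexandrov geometry: foundations*, Graduate Studies in Mathematics 236, AMS, 2024.

[BHNV] A. Benda, J. Hummel, K. Noble and P. Velicheti, *Certifying the maximal stretch ratio for a pair of convex cocompact Fuchsian free group representations*, arXiv:2612.02643.

[CdV] Y. Colin de Verdière, *Comment rendre géodésique une triangulation d'une surface?*, Enseign. Math. 37 (1991), 201–212.

[DU] G. Daskalopoulos and K. Uhlenbeck, *Analytic properties of stretch maps and geodesic laminations*, arXiv:2205.08250.

[GK] F. Guéritaud and F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, Geom. Topol. 21 (2017), 693–840.

[Ka] F. Kassel, *Quotients compacts d'espaces homogènes réels ou p-adiques*, thesis, Université Paris-Sud, 2009.

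[Mi] J. Milnor, *On the total curvature of knots*, Ann. of Math. 52 (1950), 248–257.

[Pa] H. Parlier, *Lengths of geodesics on Riemann surfaces with boundary*, Ann. Acad. Sci. Fenn. Math. 30 (2005), 227–236.

[PT1] A. Papadopoulos and G. Théret, *Some Lipschitz maps between hyperbolic surfaces with applications to Teichmüller theory*, Geom. Dedicata 150 (2011), 233–247.

[PT2] A. Papadopoulos and G. Théret, *Shortening all the simple closed geodesics on surfaces with boundary*, Proc. Amer. Math. Soc. 138 (2010), 1775–1784.

[PW] H. Pan and M. Wolf, *Ray structures on Teichmüller space*, arXiv:2206.01371.

[Re] Yu. G. Reshetnyak, *Inextensible mappings in a space of curvature no greater than K*, Siberian Math. J. 9 (1968), 683–689.

[Th] W. P. Thurston, *Minimal stretch maps between hyperbolic surfaces*, preprint (1986), arXiv:math/9801039.

[Tu] W. T. Tutte, *How to draw a graph*, Proc. London Math. Soc. 13 (1963), 743–767.
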